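\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\Tr{{\rm Tr\,}}
\def\Det{{\rm Det}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\cB{{\cal B}}
\def\cF{{\cal F}}
\def\cC{{\cal C}}
\def\cI{{\cal I}}
\def\bn{{\bf n}}
\def\bp{{\bf p}}
\def\sg{{\sf g}}
\def\sh{{\sf h}}
\def\nb{\bar n}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\pf{\noindent{\sl Proof : }}
\def\qed{\hfill$\square$\medskip}

\begin{document}
\title{Random Point Fields for Any Permutation Statistics at Any Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the thermodynamic limit of the random point field of an ideal gas
whose states belong to an arbitrary irreducible representation of the symmetric
group, at every density and in every dimension. Applications include para-bosons
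of any order in the condensed phase, para-particles of mixed order $(p,q)$, and
orders which grow with the number of particles.
\end{abstract}

\section{Introduction}

Which random point fields can the permutation symmetry of an ideal gas produce?
We give the complete list for the canonical ensemble in a periodic box.

Tamura and Ito \cite{TI1} obtained the boson and fermion point fields as
thermodynamic limits of canonical ensembles. In \cite{TI3} they proved that
para-fermions of a fixed order $p$, and para-bosons of order $p$ and density
$\rho<p\rho_c$, give the $p$-fold convolution of the usual fields. These are the
fields of Shirai and Takahashi \cite{ST} with $\alpha=\mp1/p$. The condensed phase
was treated in \cite{TI2} for $p=1$. For $p=2$, \cite{TI3} refers to the same
paper, and it leaves larger $p$ open.

Point fields attached to a single Young frame were introduced by Diaconis and
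Evans \cite{DE}, who studied projection kernels. In physics, gases with a
prescribed total spin, that is, with a frame of two rows or two columns, were
considered in \cite{AL,Y}. Ashhab and Leggett \cite{AL} predicted that such a
constraint can spread a condensate over more than one orbital.

Here we impose no condition on the density or on the frames. In words, the result
is the following.

\medskip

\noindent{\bf Theorem} {\sl Suppose that the rows and the columns of the Young
frame, divided by the volume, tend to $a_1,a_2,\dots$ and $b_1,b_2,\dots$. Then
the point field converges. If $a_2\le\rho_c$, the limit is the superposition of
independent boson fields of densities $a_i$, fermion fields of densities $b_j$,
and a Poisson field carrying the remaining density. In general it has the same
form, except that the total density of the condensate is an explicit random
variable.

For para-bosons of order $p$, the limit is the $p$-fold convolution of the boson
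field of density $\rho/p$ at every density $\rho$. If the order tends to
infinity, at any speed, the limit is Poisson.}

\medskip

Every sequence of frames has a subsequence to which this applies. The parameters
$a_i,b_j$ are those of the Vershik--Kerov theory \cite{VK} (see also \cite{OO}),
which describes ratios of Schur functions near the point $(1,\dots,1)$. We need
such ratios near the spectrum of the heat operator.

The contour integrals of \cite{TI3} have one variable for each row, and we do not
use them. We estimate the mean occupation numbers up to a total error
$o(\mbox{volume})$, and show that this accuracy already determines the Laplace
transform. The main outside ingredient is a monotonicity theorem of Khare and Tao
\cite{KT}, which follows from the Schur positivity theorem of \cite{LPP}.

Section 2 contains the inequalities for Schur functions, and Section 3 the
precise statements. Sections 4 and 5 give the proofs for a single frame and for
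para-particles, respectively. Section 6 contains some comments.

\section{Schur functions and occupation numbers}

We identify a frame $\lambda$ with its set of boxes. We write $|\lambda|$ for its
size, $\lambda'$ for its transpose, and
$\lambda_{>m}=(\lambda_{m+1},\lambda_{m+2},\dots)$, with the same notation for
other sequences. Standard facts on symmetric functions are taken from \cite{M}.

Let $x=(x_1\ge x_2\ge\cdots>0)$ be finite or summable. The Schur function
$s_\lambda(x)$ is the sum of the weights $\prod_kx_k^{n_k}$ over the semistandard
tableaux of shape $\lambda$, where $n_k$ counts the entries equal to $k$. When
$s_\lambda(x)>0$, the normalized weights define a random tableau, whose mean
occupation numbers are
\[
 \nb_k(\lambda;x)=x_k\partial_k\log s_\lambda(x),\qquad
 \sum_k\nb_k(\lambda;x)=|\lambda| .
\]
Pairing the monomials which differ by the exchange of $x_k$ and $x_{k+1}$ shows
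that $\nb_k\ge\nb_{k+1}$. It suffices to prove the inequalities for $\nb$ below
for finitely many distinct variables. The general case follows by continuity,
truncation and Fatou's lemma.

We use two known results. First, $s_\lambda/s_\mu$ is nondecreasing in each
positive variable if $\mu\subset\lambda$ \cite[Proposition 8.1]{KT}. Equivalently,
\begin{equation}\label{mono}
 \mu\subset\lambda\quad\Longrightarrow\quad \nb_k(\mu;x)\le\nb_k(\lambda;x)
 \quad\mbox{for all }k .
\end{equation}
Second, the Littlewood--Richardson coefficients satisfy Weyl's inequalities
\cite{F}:
\begin{equation}\label{weyl}
 c^\mu_{\kappa\nu}>0\quad\Longrightarrow\quad
 \mu_{i+j-1}\le\kappa_i+\nu_j,\qquad \mu'_{i+j-1}\le\kappa'_i+\nu'_j .
\end{equation}

\begin{lem}\label{lip}
{\rm(i)} $\|\nb(\lambda;x)-\nb(\mu;x)\|_1\le|\lambda\triangle\mu|$, where
$\triangle$ is the symmetric difference.

\noindent{\rm(ii)} If $k>m\ge1$ and $x_k<x_m$, then
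\[
 \nb_k(\lambda;x)\le\sum_{i\le m}\frac{x_k}{x_i-x_k}
   +\nb_{k-m}(\lambda_{>m};x_{>m}).
\]
\end{lem}

\pf For (i), compare both vectors with $\nb(\lambda\cap\mu;x)$ by (\ref{mono}).
For (ii), let $\lambda^t$ be $\lambda$ with $t$ boxes added to each of the first
$m$ rows. Expand the numerator of the bialternant formula along its first $m$
columns. One term dominates exponentially as $t\to\infty$, and
\[
 \frac{s_{\lambda^t}(x)}{(x_1\cdots x_m)^t}\longrightarrow
 s_{(\lambda_1,\dots,\lambda_m)}(x_1,\dots,x_m)\,s_{\lambda_{>m}}(x_{>m})
 \prod_{i\le m<j}\frac{x_i}{x_i-x_j},
\]
together with the derivative in $x_k$. So the right side of (ii) is
$\lim_t\nb_k(\lambda^t;x)$, and (\ref{mono}) applies. \qed

The next lemma says that a frame with short rows and columns obeys Boltzmann
statistics, whatever its shape.

\begin{lem}\label{dust}
Let $\ell=\max(\nu_1,\nu_1')$ and $P=\sum_kx_k$. Then
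\[
 \big\|\nb(\nu;x)-|\nu|\,x/P\big\|_1\le 4\ell\,|\nu|\,x_1/P .
\]
\end{lem}

\pf For a set $A$ of indices put $\nb(A)=\sum_{a\in A}\nb_a$ and
\[
 {\cal D}_A=\sum_{a\in A}x_a^2\partial_a^2+
 \sum_{a,b\in A,\ a\ne b}\frac{x_ax_b}{x_a-x_b}(\partial_a-\partial_b),
\]
where the pairs are ordered. Applying $\sum_a(x_a\partial_a)^2$ to the numerator
of the bialternant formula gives the classical relation
${\cal D}_As_\mu(x_A)=2\sum_{(i,j)\in\mu}(j-i)\,s_\mu(x_A)$. For $\mu\subset\nu$
this eigenvalue is at most $2\ell|\mu|$ in modulus. From
$s_\nu(x)=\sum_\mu s_\mu(x_A)s_{\nu/\mu}(x_{A^c})$ we therefore get
$|{\cal D}_As_\nu|\le2\ell\,\nb(A)\,s_\nu$. For disjoint $A$ and $B$ put
\[
 T(A,B)=\sum_{a\in A,\,b\in B}\frac{x_b\nb_a-x_a\nb_b}{x_a-x_b}
 =\frac{({\cal D}_{A\cup B}-{\cal D}_A-{\cal D}_B)s_\nu}{2s_\nu}.
\]
Then $|T(A,B)|\le2\ell\,\nb(A\cup B)$. With $U_t=\{k:x_k>t\}$ we have
\begin{align*}
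 \sum_{a\in A}(P\nb_a-|\nu|x_a)&=\sum_{a\in A,\,b\notin A}(x_b\nb_a-x_a\nb_b)\\
 &=\int_0^{x_1}\big[T(A\cap U_t,A^c\setminus U_t)
      -T(A\setminus U_t,A^c\cap U_t)\big]dt .
\end{align*}
The four sets in the integrand are disjoint, so this is at most $2\ell|\nu|x_1$.
Take $A=\{a:P\nb_a>|\nu|x_a\}$, and note that the sum over all $a$ vanishes. \qed

\begin{lem}\label{split}
Let $\kappa$ be the union of the first $r$ rows and the first $r$ columns of
$\lambda$. Let $\nu=\{(i,j):i,j\ge1,\ (i+r,j+r)\in\lambda\}$ and
$\ell=\max(\nu_1,\nu'_1)$. Then
\[
 \|\nb(\lambda;x)-\nb(\kappa;x)-\nb(\nu;x)\|_1\le4r\ell .
\]
\end{lem}

\pf The logarithmic derivative of $s_\kappa s_\nu=\sum_\mu c^\mu_{\kappa\nu}s_\mu$
shows that $\nb(\kappa;x)+\nb(\nu;x)$ is a convex combination of the $\nb(\mu;x)$
with $c^\mu_{\kappa\nu}>0$. For such $\mu$, (\ref{weyl}) gives
$\mu_i\le\lambda_i+\ell$ and $\mu_i'\le\lambda_i'+\ell$ for $i\le r$. It also
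gives $\mu_{r+i}\le r+\nu_i$ for $i\ge1$, so the boxes of $\mu$ outside the first
$r$ rows and columns belong to $\lambda$. Hence $|\mu\setminus\lambda|\le2r\ell$.
Since $|\mu|=|\lambda|$, Lemma \ref{lip}(i) finishes the proof. \qed

Finally we recall some facts on hooks (cf.\ \cite{BR}). Let
$H(p,q)=\{\lambda:\lambda_{p+1}\le q\}$. A frame $\lambda\in H(p,q)$ is determined
by
\[
 \bn(\lambda)=\big(\lambda_1,\dots,\lambda_p,(\lambda'_1-p)_+,\dots,
 (\lambda'_q-p)_+\big)\in\Z_+^{p+q}.
\]
Let $h_n=s_{(n)}$, $e_n=s_{(1^n)}$ and
$\sh_\bn=\prod_{i\le p}h_{n_i}\prod_{j\le q}e_{n_{p+j}}$. Cutting a tableau into
rows and columns shows that
\begin{equation}\label{cut}
 s_\lambda(x)\le\sh_{\bn(\lambda)}(x).
\end{equation}
By Pieri's rule,
\begin{equation}\label{pieri}
 \sh_\bn=\sum_{\lambda\in H(p,q)}\Gamma_{\lambda\bn}s_\lambda,\qquad
 \sum_\bn\Gamma_{\lambda\bn}\le(1+|\lambda|)^{(p+q)^2}.
\end{equation}
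Here $\Gamma_{\lambda\bn}$ counts the ways to build $\lambda$ from $p$ horizontal
strips followed by $q$ vertical strips, of sizes $\bn$. The bound holds because
every intermediate frame lies in $H(p,q)$.

Let $\zeta=(z_1,\dots,z_p,w_1,\dots,w_q)$, with $z$ and $w$ positive and
nonincreasing. The $i$-th horizontal strip lies in the first $i$ rows. Below row
$p$, the $j$-th vertical strip lies in the first $j$ columns. At most $pq$ boxes
of the vertical strips lie in the first $p$ rows. Hence
\begin{equation}\label{weight}
 \Gamma_{\lambda\bn}>0\quad\Longrightarrow\quad
 \zeta^\bn\le C(\zeta)\,\zeta^{\bn(\lambda)} .
\end{equation}

\section{Permutation statistics and Random Point Fields}

\subsection{An arbitrary Young frame}

The setting is that of \cite{TI3}. Let $d\ge1$, $\beta>0$,
$\Lambda_L=[-L/2,L/2]^d$ and $V=L^d$. Let $G_L=e^{\beta\Delta_L}$, with periodic
boundary conditions. For a frame $\lambda$ with $N$ boxes and character
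$\chi_\lambda$, the positions of the particles have density proportional to the
immanant
$\sum_{\tau\in{\cal S}_N}\chi_\lambda(\tau)\prod_iG_L(y_i,y_{\tau(i)})$ on
$\Lambda_L^N$.

Fix a continuous $f\ge0$ with compact support and put $u=\sqrt{1-e^{-f}}$. Let
$g=(g_k)_{k\ge1}$ and $\tilde g=(\tilde g_k)_{k\ge1}$ be the eigenvalues of $G_L$
and of $\tilde G_L=G_L^{1/2}e^{-f}G_L^{1/2}$, in nonincreasing order. By Frobenius'
formula the Laplace transform of the point field is
\begin{equation}\label{lap}
 E_{L,\lambda}\big[e^{-\langle f,\xi\rangle}\big]=s_\lambda(\tilde g)/s_\lambda(g).
\end{equation}
We let $L\to\infty$ along a sequence, with $N/V\to\rho\in(0,\infty)$, and assume
\begin{equation}\label{tdl}
 \lambda_i/V\to a_i,\qquad \lambda'_j/V\to b_j\qquad(i,j=1,2,\dots).
\end{equation}
The possible limits $\omega=(a,b)$ form the compact set $\Omega_\rho$ of pairs of
nonincreasing nonnegative sequences with
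$\gamma:=\rho-\sum_ia_i-\sum_jb_j\ge0$.

To describe the limit, put
\[
 \cI(\phi)=\int_{\R^d}\phi(e^{-\beta|\bp|^2})\frac{d\bp}{(2\pi)^d},\qquad
 \phi_z^B(y)=\frac{zy}{1-zy},\qquad \phi_w^F(y)=\frac{wy}{1+wy},
\]
and $\sigma=\cI(y)=(4\pi\beta)^{-d/2}$. Let $\rho^B(z)=\cI(\phi^B_z)$ and
$\rho^F(w)=\cI(\phi^F_w)$. The critical density $\rho_c=\rho^B(1)$ is finite
exactly when $d\ge3$. Define the fugacities $z(a)\in[0,1]$ and $w(b)\ge0$ by
\[
 \rho^B(z(a))=\min(a,\rho_c),\qquad \rho^F(w(b))=b .
\]
We write $z_i=z(a_i)$, $w_j=w(b_j)$ and $\theta_i=(a_i-\rho_c)_+$. The sequences
$(z_i)$ and $(w_j)$ are summable, and only finitely many $\theta_i$ are nonzero.

With $G=e^{\beta\Delta}$ on $L^2(\R^d)$, put
\begin{gather*}
 \cB_z(f)=\Det[1+u\phi^B_z(G)u]^{-1},\qquad
 \cF_w(f)=\Det[1-u\phi^F_w(G)u],\\
 \cC(f)=\big\langle u,[1+u\phi_1^B(G)u]^{-1}u\big\rangle .
\end{gather*}
The value $z=1$ and the functional $\cC$ are used only for $d\ge3$. Here
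\begin{equation}\label{rank1}
 u\phi(G)u=\int\phi(e^{-\beta|\bp|^2})\,
 |ue^{i\bp\cdot}\rangle\langle ue^{i\bp\cdot}|\,\frac{d\bp}{(2\pi)^d}
\end{equation}
has trace $\|u\|_2^2\,\cI(\phi)$. Consequently
\begin{equation}\label{trace}
\begin{gathered}
 0\le-\log\cB_z\le\|u\|_2^2\rho^B(z),\qquad
 0\le-\log\cF_w\le(1+w)\|u\|_2^2\rho^F(w),\\
 0\le\log(\cB_z/\cB_1)\le\|u\|_2^2\,(\rho_c-\rho^B(z)).
\end{gathered}
\end{equation}
The fermion field of density $b$ has Laplace transform $\cF_{w(b)}$. The boson
field of density $a$ has Laplace transform $\cB_{z(a)}e^{-(a-\rho_c)_+\cC}$, and
$e^{-t\cC}$ is the Laplace transform of a condensate field of density $t$
\cite{TI1,TI2}.

The condensate depends on the multiplicities of the low energy levels. List the
values of $|n|^2$, $n\in\Z^d$, in increasing order, and let
$D_0=1,\ D_1=2d,\ D_2,\dots$ be their multiplicities. Put $J_{-1}=0$,
$J_s=D_0+\dots+D_s$ and $I_s=\{J_{s-1}+1,\dots,J_s\}$. Thus $g_k$ is constant on
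each $I_s$. Let the vectors $(Y_i)_{i\in I_s}$, $s\ge0$, be independent and
uniformly distributed on the simplices $\{Y_i\ge0,\ \sum_{i\in I_s}Y_i=1\}$. Put
\begin{equation}\label{W}
 W=\sum_{s\ge0}D_s\sum_{i\in I_s}\theta_iY_i .
\end{equation}

\begin{thm}\label{main}
Under {\rm(\ref{tdl})}, the point fields {\rm(\ref{lap})} converge weakly to the
point field $\mu_\omega$ on $\R^d$ with Laplace transform
\begin{equation}\label{limit}
 e^{-\gamma\|u\|_2^2}\,\prod_{i\ge1}\cB_{z_i}(f)\,\prod_{j\ge1}\cF_{w_j}(f)\;
 \E\big[e^{-W\cC(f)}\big].
\end{equation}
The last factor is absent if $a_1\le\rho_c$, in particular if $d\le2$.
\end{thm}

\noindent{\sl Remark : } We have $\E W=\sum_i\theta_i$, and $W$ is constant
exactly when $\theta_i$ is constant on each $I_s$. This holds, for instance, if
$a_2\le\rho_c$. In that case $\mu_\omega$ is the superposition of independent
boson, fermion and Poisson fields of densities $a_i$, $b_j$ and $\gamma$.
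Otherwise $\mu_\omega$ is a mixture of stationary fields of different densities,
and is not ergodic.

\medskip

A general permutation statistics gives nonnegative weights $A_\lambda$, not all
zero, to the frames with $N$ boxes. Its point field has Laplace transform
\begin{equation}\label{mix}
 \sum_\lambda A_\lambda s_\lambda(\tilde g)\Big/\sum_\lambda A_\lambda s_\lambda(g).
\end{equation}
This is the field (\ref{lap}) for a random frame with law
${\mathbb M}(\lambda)\propto A_\lambda s_\lambda(g)$.

\begin{cor}\label{class}
{\rm(i)} If $\big((\lambda_i/V)_i,(\lambda'_j/V)_j\big)$ converges in law under
$\mathbb M$ to a measure $\Pi$, then the fields {\rm(\ref{mix})} converge to
$\int\mu_\omega\Pi(d\omega)$. For arbitrary weights, every limit point of the
fields {\rm(\ref{mix})} has this form.

\noindent{\rm(ii)} Two points of $\Omega_\rho$ give the same field $\mu_\omega$ if
and only if they have the same $(z_i)$, the same $(w_j)$ and the same law of $W$.
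In particular, if $\limsup\lambda_2/V\le\rho_c$, then {\rm(\ref{tdl})} is also
necessary for the convergence of the fields {\rm(\ref{lap})}.
\end{cor}

\subsection{Para-particles of order $(p,q)$}

Let $p,q\in\Z_+$ with $p+q\ge1$. Para-particles of order $(p,q)$ \cite{HST} are
given by $A_\lambda=1$ on $H(p,q)$ and $A_\lambda=0$ elsewhere. The orders $(p,0)$
and $(0,q)$ are the para-bosons and para-fermions of \cite{TI3}.

If $p=0$ or $\rho<p\rho_c+q\rho^F(1)$, let $z_*$ solve
$p\rho^B(z_*)+q\rho^F(z_*)=\rho$, omitting the first term when $p=0$, and put
$\rho_0=0$. Otherwise put $z_*=1$ and $\rho_0=\rho-p\rho_c-q\rho^F(1)$.

\begin{thm}\label{para}
{\rm(i)} For fixed $(p,q)$ and every $\rho>0$, the point fields of para-particles
of order $(p,q)$ converge weakly to the field with Laplace transform
\[
 \cB_{z_*}(f)^p\,\cF_{z_*}(f)^q\,e^{-\rho_0\cC(f)} .
\]
For $q=0$ this is the $p$-fold convolution of the boson field of density $\rho/p$.

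\noindent{\rm(ii)} If $p$ and $q$ depend on $L$ and $p+q\to\infty$, the fields
converge weakly to the Poisson field of density $\rho$.
\end{thm}

\section{Proof of Theorem \ref{main} and Corollary \ref{class}}

The finite fields have constant intensity $N/V$, so they are tight. It is
therefore enough to prove that (\ref{lap}) tends to (\ref{limit}).

\subsection{The eigenvalues}

Put $\delta_k=\log(g_k/\tilde g_k)$. By the min-max principle,
$0\le\delta_k\le\|f\|_\infty$. Moreover
\begin{equation}\label{horn}
 \sum_{k\le n}\delta_k\le n\|f\|_1/V\qquad(n\ge1).
\end{equation}
To see this, let $Q$ project onto $n$ plane waves with eigenvalues
$g_1,\dots,g_n$. Taking determinants on the range of $Q$, the min-max principle
gives
\[
 \prod_{k\le n}\tilde g_k\ge\det(Q\tilde G_LQ)=\det(Qe^{-f}Q)\prod_{k\le n}g_k .
\]
Jensen's inequality, applied to each eigenvector of $Qe^{-f}Q$, gives
$\det(Qe^{-f}Q)\ge e^{-\Tr QfQ}=e^{-n\|f\|_1/V}$.

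Define $\sg(t)=e^{-\beta r^2}$, where $(2\pi)^dt$ is the volume of the ball of
radius $r$. Then $\cI(\phi)=\int_0^\infty\phi(\sg(t))dt$. Fix $J$ among
$0,J_0,J_1,\dots$, and let $\phi\ge0$ be continuous and nondecreasing on $(0,1)$.
We say that a nonincreasing nonnegative sequence $(v_k)_{k>J}$, depending on $L$,
{\sl has profile $\phi$} if the function $t\mapsto v_{J+\lceil tV\rceil}$ tends to
$\phi(\sg(t))$ in $L^1(0,\infty)$. Then $V^{-1}\sum_{k>J}v_k\to\cI(\phi)$.

\begin{lem}\label{prof}
Let $x$ be nonincreasing with $\tilde g_k\le x_k\le g_k$ for all $k$.

\noindent{\rm(i)} The sequence $(\phi(x_k))_{k>J}$ has profile $\phi$ if
$\phi(y)\le Cy$ on $[0,1]$. The same holds if $d\ge3$, $J\ge1$ and
$\phi\le C\phi_1^B$.

\noindent{\rm(ii)} Let $d\ge3$ and $J\ge1$. If $y_L\to1$ and
$y_L-g_{J+1}\ge\epsilon(1-g_{J+1})$ for some $\epsilon>0$, then
$\big(x_k/(y_L-x_k)\big)_{k>J}$ has profile $\phi_1^B$. This applies whenever
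$y_L\to1$ and $y_L\ge g_J$.
\end{lem}

\pf Counting lattice points gives $g_{J+\lceil tV\rceil}\to\sg(t)$. By
(\ref{horn}), any range of $\eta V$ indices of size $O(V)$ contains one with
$\delta_k=O(1/V)$. By monotonicity,
$\liminf\tilde g_{J+\lceil tV\rceil}\ge\sg(t+\eta)$ for every $\eta>0$. Hence
$x_{J+\lceil tV\rceil}\to\sg(t)$.

At most $(3R)^d$ lattice points satisfy $|n|\le R$ when $R\ge1$. So
$g_k\le\exp(-c(k/V)^{2/d})$ for $k\ge2$, with $c>0$. The function
$(e^{ct^{2/d}}-1)^{-1}$ is integrable if $d\ge3$, and (i) follows by dominated
convergence. So does (ii), because $y_L-x_k\ge\min(\epsilon,1)(1-x_k)$. The last
claim holds since $(g_J-g_{J+1})/(1-g_{J+1})$ has a positive limit. \qed

Since $\tilde G_L=G_L-(G_L^{1/2}u)(G_L^{1/2}u)^*$, we have
\begin{equation}\label{det}
 \prod_k\frac{y-\tilde g_k}{y-g_k}=\Det\big[1+uG_L(y-G_L)^{-1}u\big]
 \qquad(y\notin{\rm spec}\,G_L).
\end{equation}
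The operator $u\phi(G_L)u$ is given by (\ref{rank1}) with $\bp$ replaced by the
nearest point $\bp_L$ of $(2\pi/L)\Z^d$. For continuous $\phi$ with
$|\phi(y)|\le Cy$, it tends to $u\phi(G)u$ in trace norm, by dominated convergence.

For the parameters of Theorem \ref{main}, put
\[
 \psi(y)=\frac\gamma\sigma\,y+\sum_i\phi^B_{z_i}(y)+\sum_j\phi^F_{w_j}(y),\qquad
 \mbox{so that}\quad\cI(\psi)=\rho-\sum_i\theta_i .
\]
The following lemma converts an estimate with error $o(V)$ into one with error
$o(1)$.

\begin{lem}\label{transfer}
If $z_1=1$, assume $J\ge1$. If $(v_k)_{k>J}$ has profile $\psi$, then
\[
 \sum_{k>J}\delta_kv_k\longrightarrow
 \gamma\|u\|_2^2-\sum_i\log\cB_{z_i}(f)-\sum_j\log\cF_{w_j}(f).
\]
\end{lem}

\pf By (\ref{horn}) and summation by parts, every nonincreasing nonnegative
sequence $(\epsilon_k)$ satisfies
\begin{equation}\label{abel}
 \sum_{k>J}\delta_k\epsilon_k\le\frac{(J+1)\|f\|_1}V\sum_{k>J}\epsilon_k .
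\end{equation}

Let $v$ and $v'$ have the same profile, and put
$\epsilon_k=\sup_{l\ge k}|v_l-v'_l|$. The step functions of $v$ and $v'$ are
monotone, and their common $L^1$ limit is continuous and vanishes at infinity. So
they converge uniformly on $[t,\infty)$ for each $t>0$. Thus the step function of
$(\epsilon_k)$ tends to zero pointwise. It is dominated by that of $v+v'$, which
converges in $L^1$, so it tends to zero in $L^1$. By (\ref{abel}),
\begin{equation}\label{same}
 \sum_{k>J}\delta_k|v_k-v'_k|\to0 .
\end{equation}
We may therefore take $v_k=\psi(g_k)$.

Consider one term $\phi^B_z$ with $z<1$. The number
$\log\frac{1-z\tilde g_k}{1-zg_k}$ lies between $\delta_k\phi^B_z(\tilde g_k)$ and
$\delta_k\phi^B_z(g_k)$. It is $O(1/V)$ for $k\le J$. By (\ref{same}) and
(\ref{det}) with $y=1/z$,
\[
 \lim\sum_{k>J}\delta_k\phi^B_z(g_k)=\lim\log\Det[1+u\phi_z^B(G_L)u]
 =-\log\cB_z(f).
\]
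The same argument with $y=-1/w$ gives $-\log\cF_w(f)$ for the term $\phi^F_w$. For
the term $\phi(y)=y$ it gives $\lim\sum_k(g_k-\tilde g_k)=\sigma\|u\|_2^2$.

In general, keep finitely many terms of $\psi$, and replace each $z_i=1$ by some
$z<1$. The remainder $\chi$ is nonnegative and nondecreasing, and $\cI(\chi)$ can
be made arbitrarily small. By (\ref{abel}) it contributes at most
$(J+1)\|f\|_1\cI(\chi)$ in the limit. The estimates (\ref{trace}) complete the
proof. \qed

For $s=0$, the next lemma is contained in \cite{TI2}.

\begin{lem}\label{low}
Let $d\ge3$ and $s\ge0$. Then $(V\delta_k)_{k\in I_s}\to(0,\dots,0,D_s\cC(f))$.
\end{lem}

\pf Use (\ref{det}) with $y=g_{J_s}+t/V$, where $t>0$ is fixed. We split both
sides according to the index $k$.

On the right, the modes $k\le J_{s-1}$ contribute $O(L^2/V)$ in trace norm. The
modes $k\in I_s$ contribute $(D_s/t)|u\rangle\langle u|+o(1)$. The contribution of
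the remaining modes tends to $u\phi^B_1(G)u$ by dominated convergence. Indeed, for
these modes $g_k/(y-g_k)\le C\phi_1^B(g_k)$ and $|\bp|\le(1+\sqrt d/2)|\bp_L|$. So
the right side tends to
\[
 \cB_1(f)^{-1}\big(1+D_s\cC(f)/t\big).
\]

On the left, $g_k-\tilde g_k=O(1/V)$ for $k\le J_s$ by (\ref{horn}). Hence the
factors with $k\le J_{s-1}$ tend to $1$. The logarithm of the product over $k>J_s$
lies between the sums of $\delta_k\tilde g_k/(y-\tilde g_k)$ and of
$\delta_kg_k/(y-g_k)$. By Lemma \ref{prof}(ii) and Lemma \ref{transfer} for
$\psi=\phi_1^B$, this product tends to $\cB_1(f)^{-1}$. Therefore
\[
 \prod_{k\in I_s}\Big(1+\frac{V(g_k-\tilde g_k)}t\Big)\longrightarrow
 1+\frac{D_s\cC(f)}t\qquad\mbox{for every }t>0 .
\]
The numbers $V(g_k-\tilde g_k)$, $k\in I_s$, are bounded and nondecreasing in $k$.
So they converge as claimed, and the $V\delta_k$ have the same limits. \qed

\subsection{The occupation numbers}

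\begin{lem}\label{sub}
Assume {\rm(\ref{tdl})} with $a_1<\rho_c$, and let $x$ be as in Lemma \ref{prof}.
Then $\sum_k|\nb_k(\lambda;x)-\psi(x_k)|=o(V)$.
\end{lem}

\pf Suppose first that $\lambda\in H(r,r)$ for a fixed $r$, so that $\gamma=0$. Let
$p$ and $q$ be the numbers of nonzero $a_i$ and $b_j$. The case $p=q=0$ is trivial.
Otherwise put $\zeta=(z_1,\dots,z_p,w_1,\dots,w_q)$ and
\[
 Z=\sum_\bn\zeta^\bn\sh_\bn(x)
  =\prod_k\frac{\prod_{j\le q}(1+w_jx_k)}{\prod_{i\le p}(1-z_ix_k)} .
\]
We compare two probability measures, on $\Z_+^{p+q}$ and on $H(p,q)$:
\[
 {\mathbb Q}(\bn)=\frac{\zeta^\bn\sh_\bn(x)}Z,\qquad
 {\mathbb P}(\mu)=\frac{s_\mu(x)}Z\sum_\bn\Gamma_{\mu\bn}\zeta^\bn .
\]
The second is a Schur measure in the sense of \cite{O}. Differentiating $\log Z$
gives
\begin{equation}\label{gc}
 \sum_\mu{\mathbb P}(\mu)\,\nb_k(\mu;x)=\psi(x_k).
\end{equation}

Under $\mathbb Q$ the coordinates of $\bn$ are independent sums of independent
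geometric or Bernoulli variables. Their means are $Va_i+o(V)$ and $Vb_j+o(V)$.
Since $z_1<1$, their logarithmic moment generating functions have second
derivatives $O(V)$ near the origin. Hence
$\Xi(\bn)=\|\bn-\E_{\mathbb Q}\bn\|_1$ satisfies
$\E_{\mathbb Q}\,e^{\Xi/\sqrt V}=O(1)$.

By (\ref{cut}), (\ref{pieri}) and (\ref{weight}),
\[
 {\mathbb P}(\mu)\le C(1+|\mu|)^{(p+q)^2}\,{\mathbb Q}(\bn(\mu)).
\]
It follows that $\E_{\mathbb P}\,\Xi(\bn(\mu))\le V^{2/3}+o(1)$. Only $o(V)$ boxes
of $\lambda$ lie outside its first $p$ rows and first $q$ columns, so
$\E_{\mathbb P}|\mu\triangle\lambda|=o(V)$. The claim now follows from (\ref{gc})
and Lemma \ref{lip}(i).

For general $\lambda$, fix $r$ and split $\lambda$ into $\kappa$ and $\nu$ as in
Lemma \ref{split}. Put $\epsilon_r=\max(a_{r+1},b_{r+1})$ and
$t_r=\sum_{i>r}(a_i+b_i)$. Then $\limsup\ell/V\le\epsilon_r$,
$|\nu|/V\to\gamma+t_r$ and $V^{-1}\sum_kx_k\to\sigma$. Apply the first case to
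$\kappa$ and Lemma \ref{dust} to $\nu$. We obtain
\[
 \limsup\frac1V\sum_k|\nb_k(\lambda;x)-\psi(x_k)|\le
 4r\epsilon_r+4\rho\epsilon_r/\sigma+2t_r .
\]
Since $a$ and $b$ are monotone and summable, the right side tends to zero as
$r\to\infty$. \qed

Let $m$ be the number of $i$ with $a_i\ge\rho_c$. From now on, $J=J_S$ is the
smallest of $J_{-1}=0,J_0,J_1,\dots$ with $J\ge m$, and
\[
 g^*=(g_1,\dots,g_J,\tilde g_{J+1},\tilde g_{J+2},\dots).
\]

\begin{lem}\label{occ}
For $x=g$ and for $x=g^*$, the sequence $(\nb_k(\lambda;x))_{k>J}$ has profile
$\psi$.
\end{lem}

\pf By Lemmas \ref{prof} and \ref{sub} we may assume $m\ge1$, so $d\ge3$. Choose
$\bar a$ with $a_{m+1}<\bar a<\rho_c$, and shorten the first $m$ rows of $\lambda$
to $\lfloor\bar aV\rfloor$. For large $L$ this gives a frame contained in
$\lambda$, to which Lemma \ref{sub} applies. By (\ref{mono}),
\[
 \limsup\frac1V\sum_{k>J}\big(\psi(x_k)-\nb_k(\lambda;x)\big)_+\le m(\rho_c-\bar a).
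\]
Letting $\bar a\uparrow\rho_c$ shows that the left side is zero. On the other
hand, Lemma \ref{lip}(ii) and Lemma \ref{prof}(ii) give
\[
 \frac1V\sum_{k>J}\nb_k(\lambda;x)\le
 \frac mV\sum_{k>J}\frac{x_k}{g_J-x_k}+\frac{|\lambda_{>m}|}V
 \longrightarrow m\rho_c+\rho-\sum_{i\le m}a_i=\cI(\psi).
\]
Since $V^{-1}\sum_{k>J}\psi(x_k)\to\cI(\psi)$, the two bounds together imply
$\sum_{k>J}|\nb_k(\lambda;x)-\psi(x_k)|=o(V)$. \qed

Jensen's inequality for the random tableaux with variables $g$ and $g^*$ gives
\[
 -\sum_{k>J}\delta_k\nb_k(\lambda;g)\le\log\frac{s_\lambda(g^*)}{s_\lambda(g)}
 \le-\sum_{k>J}\delta_k\nb_k(\lambda;g^*).
\]
By Lemmas \ref{transfer} and \ref{occ},
\begin{equation}\label{thermal}
 \frac{s_\lambda(g^*)}{s_\lambda(g)}\longrightarrow
 e^{-\gamma\|u\|_2^2}\prod_i\cB_{z_i}(f)\prod_j\cF_{w_j}(f).
\end{equation}
If $m=0$, then $g^*=\tilde g$ and Theorem \ref{main} is proved.

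\subsection{The condensate}

Let $m\ge1$, so that $d\ge3$. Consider the random tableau of shape $\lambda$ with
variables $g^*$. For $-1\le s\le S$, let $\mu^s$ be the frame filled by the entries
which do not exceed $J_s$. It has at most $J_s$ rows.

\begin{lem}\label{shape}
For $0\le s\le S$, $\mu^s/V\to(\theta_1,\dots,\theta_{J_s})$ in probability.
\end{lem}

\pf We begin with $s=S$. Put $y=\tilde g_{>J}$. The frame $\mu^S$ has the law of
$\mu$ in a random pair $(\mu,\nu)$ with probabilities proportional to
$c^\lambda_{\mu\nu}s_\mu(g_1,\dots,g_J)s_\nu(y)$. Moreover
$\nb_{J+k}(\lambda;g^*)=\E\,\nb_k(\nu;y)$.

Fix $\eta>0$ and put $n=\lceil\eta V\rceil$. Compare $\nu$ with its first row by
(\ref{mono}), and apply Lemma \ref{lip}(ii) to that row. For large $L$,
\[
 \sum_{k\le n}\nb_k(\nu;y)\ge\sum_{k\le n}\nb_k((\nu_1);y)
 \ge\nu_1-\sum_{k>n}\frac{y_k}{y_1-y_k}.
\]
Since $y_1\to1$ and $y_{n+1}\to\sg(\eta)<1$, the last sum is at most
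$V(\rho_c+o(1))$. The left side is nonnegative, so Lemma \ref{occ} gives
\[
 \limsup\E(\nu_1/V-\rho_c)_+\le\int_0^\eta\psi(\sg(t))\,dt .
\]
As $\eta$ is arbitrary, this upper limit is zero.

By (\ref{weyl}), $\mu_i\ge\lambda_i-\nu_1$. Hence $\E(\theta_i-\mu_i/V)_+\to0$ for
every $i$. Lemma \ref{occ} also gives
$\E|\mu|/V\to\rho-\cI(\psi)=\sum_i\theta_i$. These two facts show that
$\mu^S/V\to(\theta_1,\dots,\theta_J)$ in $L^1$.

Now let $s<S$ and condition on $\mu^S=\mu$. The entries up to $J$ form the random
tableau of shape $\mu$ with variables $g_1,\dots,g_J$. For $i\le J_s<k\le J$ we
have $g_i-g_k\ge cL^{-2}$. So Lemma \ref{lip}(ii) yields
\[
 \E\big[\,|\mu^s|\ \big|\ \mu^S=\mu\big]\ge\mu_1+\dots+\mu_{J_s}-O(L^2),
\]
uniformly in $\mu$. Since $\mu^s\subset(\mu_1,\dots,\mu_{J_s})$ and $L^2=o(V)$, the
claim follows. \qed

We have $s_\lambda(\tilde g)/s_\lambda(g^*)=\E\exp(-\sum_{k\le J}\delta_kn_k)$.
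Given $\mu^0,\dots,\mu^S$, the fillings of the skew shapes $\mu^s/\mu^{s-1}$ are
independent and uniform, because $g$ is constant on each $I_s$. Hence
\begin{equation}\label{cond}
 \frac{s_\lambda(\tilde g)}{s_\lambda(g^*)}=\E\prod_{s=0}^S
 \frac{s_{\mu^s/\mu^{s-1}}(e^{-\delta_k}:k\in I_s)}
      {s_{\mu^s/\mu^{s-1}}(1,\dots,1)} .
\end{equation}
The $s$-th factor is a convex combination of the same ratios for ordinary frames
$\tau$ with at most $D_s$ rows and $c^{\mu^s}_{\mu^{s-1}\tau}>0$. By (\ref{weyl}),
$\tau_i\ge\mu^s_{J_{s-1}+i}$. Also $|\tau|=|\mu^s|-|\mu^{s-1}|$. By Lemma
\ref{shape}, $\tau/V$ therefore tends in probability to $(\theta_i)_{i\in I_s}$,
uniformly over these $\tau$.

The Harish-Chandra--Itzykson--Zuber formula \cite{IZ} and the bialternant formula
give
\[
 \frac{s_\tau(e^{v_1},\dots,e^{v_D})}{s_\tau(1,\dots,1)}=
 \prod_{i<j}\frac{v_i-v_j}{e^{v_i}-e^{v_j}}
 \int_{U(D)}\exp\Big(\sum_{i,j}v_i(\tau_j+D-j)|U_{ij}|^2\Big)dU ,
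\]
where $dU$ is the Haar probability measure. Take $D=D_s$ and
$v=(-\delta_k)_{k\in I_s}$. By Lemma \ref{low}, $Vv\to(0,\dots,0,-D_s\cC(f))$. The
vector $(|U_{Dj}|^2)_j$ is uniform on the simplex. So the $s$-th factor in
(\ref{cond}) tends in probability to
\[
 \E\exp\Big(-\cC(f)\,D_s\sum_{i\in I_s}\theta_iY_i\Big).
\]
The factors lie in $[0,1]$, so (\ref{cond}) tends to $\E\,e^{-W\cC(f)}$. Together
with (\ref{thermal}), this proves Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{class}}

For (i), use Skorokhod's representation to make (\ref{tdl}) hold almost surely, and
apply Theorem \ref{main} and bounded convergence. The parameters lie in a compact
space, so every sequence of weights has a subsequence to which this applies.

In (ii) the condition is sufficient, because $\gamma$ is determined by $\rho$,
$(z_i)$, $(w_j)$ and $\E W$. For the converse we recover these data from
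$\mu_\omega$. By bounded pointwise approximation, (\ref{limit}) also holds for
$f=t1_B$, where $t>0$ and $B$ is a cube. Let $B$ grow to $\R^d$, and put
$\vartheta=1-e^{-t}$.

For $z<1$, the operator $\phi_z^B(G)$ is convolution with an integrable kernel of
total mass $z/(1-z)$. So $u$ is an approximate eigenvector of $u\phi^B_z(G)u$, and
for $d\ge3$
\[
 \cC(f)\le\langle u,[1+u\phi_z^B(G)u]^{-1}u\rangle
 =\frac{\vartheta|B|\,(1+o(1))}{1+\vartheta z/(1-z)} .
\]
Letting $z\uparrow1$ gives $\cC(f)=o(|B|)$. Since $W$ is bounded, the logarithm of
the last factor of (\ref{limit}) is $o(|B|)$.

The first order Szeg\H{o} theorem for convolution operators (see \cite{Wi}) gives
\[
 \frac{\log\cB_z(f)}{|B|}\to-\cI\big(\log(1+\vartheta\phi_z^B)\big),\qquad
 \frac{\log\cF_w(f)}{|B|}\to\cI\big(\log(1-\vartheta\phi_w^F)\big)
\]
for $z<1$ and $w\ge0$. By (\ref{trace}) this extends to $z=1$ and to the infinite
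products. Thus the logarithm of (\ref{limit}), divided by $|B|$, tends to
\begin{equation}\label{pressure}
 \cI\big(\log\Phi(e^{-t}\,\cdot\,)\big)-\cI(\log\Phi),\qquad
 \Phi(y)=e^{\gamma y/\sigma}\,\frac{\prod_j(1+w_jy)}{\prod_i(1-z_iy)} .
\end{equation}
Expand (\ref{pressure}) in powers of $e^{-t}$. For $n\ge1$, the coefficient of
$e^{-nt}$ is $\sigma n^{-d/2}$ times the $n$-th Taylor coefficient of $\log\Phi$.
So $\mu_\omega$ determines the meromorphic function $\Phi$, and hence $(z_i)$,
$(w_j)$ and $\gamma$.

If $d\ge3$, it then determines $\E\,e^{-W\cC(f)}$ for all $f$. The values of
$\cC(f)$ fill an interval, so the law of $W$ is determined. Finally, if
$a_2\le\rho_c$, then $W=\theta_1$ and these data determine $\omega$. The last
assertion of (ii) follows by compactness. \qed

\section{Proof of Theorem \ref{para}}

By Corollary \ref{class}(i), it suffices to find the limit of the parameters under
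${\mathbb M}(\lambda)=s_\lambda(g)/Z_N$. Here $Z_N$ is the sum of $s_\lambda(g)$
over the $\lambda\in H(p,q)$ with $N$ boxes. Symmetric functions are evaluated at
$g$ unless stated otherwise.

\begin{lem}\label{ratio}
The ratios $h_n/h_{n+1}$ and $e_n/e_{n+1}$ are nondecreasing in $n$. If
$n/V\to a\in[0,\infty)$, they tend to $z(a)$ and $w(a)$, respectively.
\end{lem}

\pf Monotonicity follows from $h_n^2-h_{n-1}h_{n+1}=s_{(n,n)}\ge0$ and its
transpose. For $0<z<1$, the law on $\Z_+$ proportional to $z^jh_j$ has mean
$V(\rho^B(z)+o(1))$ and variance $O(V)$.

Suppose $\rho^B(z)<a$ and $h_n/h_{n+1}<z$ along a subsequence. Then $z^jh_j$
increases on $[0,n]$, which contradicts the concentration of this law near
$V\rho^B(z)$. So $h_n/h_{n+1}\ge z$ eventually. In the same way,
$h_n/h_{n+1}\le z$ eventually if $\rho^B(z)>a$. Also $h_n\le h_{n+1}$, since
$g_1=1$. This proves the claim for $h_n$. For $e_n$, use the laws proportional to
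$w^je_j$, $w>0$. \qed

\noindent{\sl Proof of {\rm(i)} : } Let $\sh_*$ be the maximum of $\sh_\bn$ over
$|\bn|=N$. By (\ref{pieri}), $Z_N\ge(1+N)^{-(p+q)^2}\sh_*$. The number of frames is
polynomial in $N$. By compactness, it is therefore enough to prove the following.
If $\lambda\in H(p,q)$ satisfies (\ref{tdl}) and $s_\lambda\ge N^{-C}\sh_*$ for
some $C$, then
\begin{equation}\label{opt}
 a_1=\rho^B(z_*)+\rho_0,\quad a_2=\dots=a_p=\rho^B(z_*),\quad
 b_1=\dots=b_q=\rho^F(z_*),
\end{equation}
where the conditions on $a$ are omitted if $p=0$.

Suppose that two of the fugacities $z_1,\dots,z_p,w_1,\dots,w_q$ differ. In
$\bn(\lambda)$, move $\lfloor\eta V\rfloor$ units from a coordinate with larger
fugacity to one with smaller fugacity. For small $\eta$, Lemma \ref{ratio} shows
that this multiplies $\sh_{\bn(\lambda)}$ by at least $e^{cV}$, with $c>0$. By
(\ref{cut}), $s_\lambda\le e^{-cV}\sh_*$, a contradiction. So all the fugacities
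are equal. Since the total density is $\rho$, their common value is $z_*$. This
gives (\ref{opt}), unless $p\ge2$ and $a_2>\rho_c$.

It remains to exclude that case, in which $d\ge3$. Put $g'=g_{>1}$. Since $g_1=1$,
\[
 s_\lambda(g)=\sum_\nu s_\nu(g'),
\]
where $\lambda/\nu$ runs over horizontal strips. There are polynomially many terms,
and each $\nu$ lies in $H(p,q)$ and has $\nu_1\ge\lambda_2$. Using (\ref{cut}) and
$h_n\le h_{n+1}$, we get
\[
 s_\nu(g')\le\frac{h_{\nu_1}(g')}{h_{\nu_1}(g)}\,\sh_{\bn(\nu)}(g)
 \le\frac{{\rm Prob}(X=\nu_1)}{{\rm Prob}(X\le\nu_1)}\,\sh_* ,
\]
where $X$ has law proportional to $h_n(g')$. Put $y=g_2^{1/2}$. Lemma
\ref{prof}(ii) applies with $J=1$, and
\[
 \log\E\,y^{-X}=\sum_{k\ge2}\log\frac{1-g_k}{1-g_k/y}
 \le\log\frac1y\,\sum_{k\ge2}\frac{g_k}{y-g_k}=V(\rho_c+o(1))\log\frac1y .
\]
Now $\log(1/y)=2\pi^2\beta L^{-2}$ and $a_2>\rho_c$. So Markov's inequality gives
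${\rm Prob}(X\ge\lambda_2)\le e^{-cL^{d-2}}$. Hence
$s_\lambda\le e^{-c'L^{d-2}}\sh_*$, again a contradiction.

For the parameters (\ref{opt}) we have $\gamma=0$ and $W=\rho_0$, which proves (i).
\qed

\noindent{\sl Proof of {\rm(ii)} : } We show that
$n=\lambda_1+\lambda_1'-1$ is $o(V)$ in $\mathbb M$-probability. Then $a=b=0$ and
$\gamma=\rho$. Passing to subsequences, we may assume $p\to\infty$ or $q\to\infty$.
We treat $p\to\infty$. In the other case, use columns, $e_j$ and $w$ in place of
rows, $h_j$ and $z$ from (\ref{rows}) on.

Fix $\epsilon>0$ and suppose $n\ge\epsilon V$. Let $\bar\lambda\in H(p,q)$ be
$\lambda$ with its first row and first column removed. Since
$e_j\le h_j\le2^j\prod_k(1-g_k/2)^{-1}$,
\[
 s_\lambda\le h_{\lambda_1}e_{\lambda_1'-1}s_{\bar\lambda}
 \le2^ne^{CV}s_{\bar\lambda}.
\]
Fix a large integer $R$. For large $L$ we have $p\ge2R$, and
\begin{equation}\label{rows}
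 s_{\bar\lambda}\le s_\nu\prod_{i\le2R}h_{\bar\lambda_i},\qquad
 \nu=\bar\lambda_{>2R}\in H(p-2R,q).
\end{equation}

Distribute $n$ units as evenly as possible among
$\bar\lambda_{R+1},\dots,\bar\lambda_{2R}$. These numbers stay below $3\rho V/R$
for large $L$. By Lemma \ref{ratio}, the right side of (\ref{rows}) is multiplied
by at least $K_R^n$, where $K_R=1/(2z(3\rho/R))\to\infty$ as $R\to\infty$.

By Pieri's rule, the new product is a sum of $s_\mu$ with $\mu\in H(p,q)$ and
$|\mu|=N$. The multiplicities are at most $P(N)^{2R}$, where
$P(N)=e^{O(\sqrt N)}$ is the number of frames with at most $N$ boxes. Thus
$K_R^ns_{\bar\lambda}\le P(N)^{2R}Z_N$, and
\[
 {\mathbb M}(\lambda)\le P(N)^{2R}e^{CV}(2/K_R)^n .
\]
The constant $C$ does not depend on $R$. For a suitable $R$ and large $L$, the
right side is at most $e^{-V}$. Summing over the at most $P(N)$ frames gives
${\mathbb M}(n\ge\epsilon V)\to0$. \qed

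\section{Discussion}

The convolution formula of \cite{TI3} holds at all densities, although the rows of
the frame are no longer equal in the condensed phase. By (\ref{opt}), the whole
excess density goes into the first row. The formula survives because the logarithm
of the Laplace transform of a condensate is linear in its density.

If the frame is prescribed, this can fail. For $\lambda=(N/2,N/2)$ and
$\theta=\rho/2-\rho_c>0$, formula (\ref{W}) gives $W=\theta(1+2dY)$, where $Y$ has
the law ${\rm Beta}(1,2d-1)$. The second row condenses in the first excited level,
and the local density depends on a random direction in that level. By Corollary
\ref{class}(ii) and its proof, the limit is not the convolution of two boson fields.

It is remarked in \cite{TI3} that some of the fields in \cite{ST} do not come from
the representation theory used there. Our classification shows that no other
choice of weights gives them either, in the following case. Let $0<z<1$ and let $r$
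be half of an odd positive integer. Then $\cB_z^{\,r}$ is the Laplace transform of a
Cox field, driven by the sum of squares of $2r$ independent stationary Gaussian
fields with integrable covariance. This field is ergodic. If it were a mixture of
the stationary fields $\mu_\omega$, it would equal one of them. Then
(\ref{pressure}) would give $\Phi(y)=(1-zy)^{-r}$, which is not meromorphic.

We have treated only periodic boundary conditions, and the law of $W$ depends on
them through the low energy levels. We have not studied the rate of convergence.

\begin{thebibliography}{99}
\bibitem{AL} S. Ashhab and A. J. Leggett, Bose--Einstein condensation of spin-1/2
atoms with conserved total spin, Phys. Rev. A {\bf 68} (2003), 063612.
\bibitem{BR} A. Berele and A. Regev, Hook Young diagrams with applications to
combinatorics and to representations of Lie superalgebras, Adv. Math. {\bf 64}
(1987), 118--175.
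\bibitem{DE} P. Diaconis and S. N. Evans, Immanants and finite point processes,
J. Combin. Theory Ser. A {\bf 91} (2000), 305--321.
\bibitem{F} W. Fulton, Eigenvalues, invariant factors, highest weights, and
Schubert calculus, Bull. Amer. Math. Soc. {\bf 37} (2000), 209--249.
\bibitem{HST} J. B. Hartle, R. H. Stolt and J. R. Taylor, Paraparticles of infinite
order, Phys. Rev. D {\bf 2} (1970), 1759--1760.
\bibitem{IZ} C. Itzykson and J.-B. Zuber, The planar approximation II, J. Math.
Phys. {\bf 21} (1980), 411--421.
\bibitem{KT} A. Khare and T. Tao, On the sign patterns of entrywise positivity
preservers in fixed dimension, Amer. J. Math. {\bf 143} (2021), 1863--1929.
\bibitem{LPP} T. Lam, A. Postnikov and P. Pylyavskyy, Schur positivity and Schur
log-concavity, Amer. J. Math. {\bf 129} (2007), 1611--1622.
\bibitem{M} I. G. Macdonald, {\sl Symmetric Functions and Hall Polynomials}, 2nd
ed., Oxford University Press, 1995.
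\bibitem{O} A. Okounkov, Infinite wedge and random partitions, Selecta Math.
{\bf 7} (2001), 57--81.
\bibitem{OO} A. Okounkov and G. Olshanski, Asymptotics of Jack polynomials as the
number of variables goes to infinity, Int. Math. Res. Not. (1998), 641--682.
\bibitem{ST} T. Shirai and Y. Takahashi, Random point fields associated with
certain Fredholm determinants I, J. Funct. Anal. {\bf 205} (2003), 414--463.
\bibitem{TI1} H. Tamura and K. R. Ito, A canonical ensemble approach to the
fermion/boson random point processes and its applications, Commun. Math. Phys.
{\bf 263} (2006), 353--380.
\bibitem{TI2} H. Tamura and K. R. Ito, A random point field related to
Bose--Einstein condensation, J. Funct. Anal. {\bf 243} (2007), 207--231.
\bibitem{TI3} H. Tamura and K. R. Ito, Random point fields for para-particles of
any order, J. Math. Phys. {\bf 48} (2007), 023301; arXiv:math-ph/0604045.
\bibitem{VK} A. M. Vershik and S. V. Kerov, Characters and factor representations
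of the infinite unitary group, Soviet Math. Dokl. {\bf 26} (1982), 570--574.
\bibitem{Wi} H. Widom, A theorem on translation kernels in $n$ dimensions, Trans.
Amer. Math. Soc. {\bf 94} (1960), 170--180.
\bibitem{Y} V. A. Yurovsky, Phase transitions in definite total spin states of
two-component Fermi gases, arXiv:1609.02180.
\end{thebibliography}
\end{document}
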